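\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.76]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{C^\infty_{\mathrm{comp}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[X-ray transform on manifolds with hyperbolic cusps]{Solenoidal injectivity on manifolds with hyperbolic cusps\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedes Bonthonneau and Lefeuvre proved that the X-ray transform of a negatively-curved manifold with hyperbolic cusps is injective on solenoidal symmetric $2$-tensors of class $y^\beta C^\alpha\cap H^1$. Their argument goes through a pseudo-differential calculus on the cusps. We give a short proof under the same hypotheses, valid for tensors of every order, which uses neither microlocal analysis nor Fredholm theory. The main step is a recursive inequality between the approximations, at two different scales, of the solution of the Liv\v{s}ic equation.
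\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral rigidity and the X-ray transform}

The infinitesimal form of Kac's problem \cite{Kac} is to decide whether a metric admits non-trivial isospectral deformations. In negative curvature, Guillemin-Kazhdan \cite{GK} reduced it to a question of integral geometry: must a divergence-free symmetric tensor vanish if its integrals over all closed geodesics do? This property is called \emph{solenoidal injectivity}. It was established for closed negatively-curved surfaces in \cite{GK}, in every dimension by Croke-Sharafutdinov \cite{CS}, and for Anosov surfaces by Paternain-Salo-Uhlmann \cite{PSU14} and Guillarmou \cite{Gui}. It is also the linear step in the local rigidity of the marked length spectrum, due to Guillarmou-Lefeuvre \cite{GL} for closed manifolds and to Guedes Bonthonneau-Lefeuvre \cite{GBL1,GBL2} for manifolds with cusps. For recent progress on the parallel question for smooth tensors on compact manifolds with boundary, see \cite{TT}.

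Our setting is that of \cite{GBL1}. A \emph{cusp manifold} is a connected complete manifold $(M^{d+1},g)$, $d\geq1$, of negative sectional curvature, made of a compact part $M_0$ and finitely many ends
\[
[a,+\infty[_y\times(\R^d/\Lambda)_\theta,\qquad g=y^{-2}(\dd y^2+\dd\theta^2),
\]
where $\Lambda$ is a crystallographic group. We extend $y$ to a smooth positive function on $M$, and we let $-\kappa_0<0$ be the maximum of the sectional curvature.

A symmetric $m$-tensor $f$ defines the function $\pi_m^*f(x,v)=f_x(v,\dots,v)$ on the unit tangent bundle $SM$. Each hyperbolic free homotopy class contains exactly one closed geodesic, and all closed geodesics arise in this way. The \emph{X-ray transform} $I_m^gf$ assigns to the class the average of $\pi_m^*f$ along this geodesic. The divergence of $f$ is $D^*f=\Tr(\nabla f)$, with $D^*f=0$ if $m=0$. We prove:

\begin{theorem}\label{theorem:main}
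Let $(M^{d+1},g)$ be a cusp manifold, $m\geq0$, $0<\alpha<1$ and $0<\beta<\sqrt{\kappa_0}\,\alpha$. If
\[
f\in y^\beta C^\alpha(M,S^mT^*M)\cap H^1(M,S^mT^*M)
\]
satisfies $D^*f=0$ and $I_m^gf=0$, then $f=0$.
\end{theorem}

The case $m=2$ is \cite[Theorem 1]{GBL1}, the main result of that paper.

\subsection{Regularity of coboundaries on manifolds with hyperbolic cusps}

We keep the scheme of \cite{GK,CS,GBL1}. Let $X$ be the generator of the geodesic flow $\varphi_t$. Liv\v{s}ic's construction \cite{Liv} gives a solution of $Xu=\pi_m^*f$ such that
\begin{equation}\label{eq:holder}
|u(z)-u(z')|\leq Cy(z)^\beta\dist(z,z')^\alpha\qquad\text{for } z,z'\in SM,\ \dist(z,z')\leq1.
\end{equation}
The Pestov identity \cite{PS} then forces $Xu=0$, \emph{provided that it can be applied to $u$}. This is the difficulty, since $u$ is only H\"older continuous and may be unbounded. In \cite[\S5.2]{GBL1}, the bound $\nabla u\in L^2$ is attributed to a density argument which is not detailed. The bound $u\in H^1$ is then deduced from a parametrix for the gradient, which rests on the calculus and the theory of indicial operators of \cite[\S\S2--4]{GBL1}.

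We replace both steps. The second one is avoided altogether: we write the Pestov identity so that it only involves $\nabla u$, and a truncation then takes care of the growth of $u$. For the first one we give a direct proof.

\begin{theorem}\label{theorem:regularity}
Let $M,\alpha,\beta$ be as in Theorem \ref{theorem:main}. Let $u:SM\to\R$ satisfy \eqref{eq:holder} and be differentiable along the flow, with $Xu$ continuous and in $H^1(SM)$. Then $\nabla u\in L^2$.
\end{theorem}

The idea is to approximate the \emph{bounded} function $e^{iu}$ at scale $h$, by setting
\begin{equation}\label{eq:E}
E(h)^2:=\min_{w\in H^1(SM,\C)}\Big(\|\nabla w\|_{L^2}^2+h^{-2}\|e^{iu}-w\|_{L^2}^2\Big).
\end{equation}
Transporting a minimizer by the flow for times $\pm T$ gives
\[
E(h)\leq A\delta E(\delta h)+C_T,\qquad \delta=e^{-\sqrt{\kappa_0}T},
\]
with $A$ independent of $T$. Iterating this inequality shows that $E$ is bounded.

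The quantity $hE(h)$ is a form of Peetre's $K$-functional \cite{BL}. On closed manifolds, the regularity of coboundaries is classical: see de la Llave-Marco-Moriy\'on \cite{LMM}, and de la Llave \cite{dlL} for Sobolev spaces. The principle of flowing for a long fixed time to improve a small initial regularity comes from the radial source estimates of Dyatlov-Zworski \cite{DZ}, applied to the Liv\v{s}ic equation in \cite{Gui,GBL3}. Our argument may be seen as an elementary form of this principle. It involves no chart and no mollifier, so the collapse of the injectivity radius plays no role. It does not involve the stable and unstable foliations either.

Besides textbook Riemannian geometry, we quote three classical facts, all stated in \S\ref{ssection:setup}. No result of \cite{GBL1} is used. The Fredholm theory of \cite{GBL1} has other applications, such as the solenoidal decomposition and the nonlinear problem, which we do not address.

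\subsection{Outline of the paper}

Section \S\ref{section:flow} fixes the notation and records the estimates on Jacobi fields. Section \S\ref{section:regularity} proves Theorem \ref{theorem:regularity}. In Section \S\ref{section:xray}, we prove the Liv\v{s}ic theorem, including the closing lemma that it requires, then the Pestov identity, and finally Theorem \ref{theorem:main}.

\section{The geodesic flow on manifolds with hyperbolic cusps}\label{section:flow}

\subsection{Geometric setup and functional spaces}\label{ssection:setup}

We put $\lambda=\sqrt{\kappa_0}$. The manifold $SM$ carries the Sasaki metric. It is complete, and its volume is the Liouville measure, which is finite and invariant under the flow. Integrals over $SM$, the $L^2$ norm $\|\cdot\|$ and the $L^2$ product $(\cdot,\cdot)$ refer to this measure. The space $H^1$ consists of the functions or tensors $w$ with $w,\nabla w\in L^2$.

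Outside a compact set, $SM$ is locally isometric to the homogeneous space $S\HH^{d+1}$. Hence the curvatures of $M$ and $SM$ and the tensor $\nabla X$ are bounded, and $|\dd\varphi_t|\leq e^{C|t|}$. Constants $C,c>0$ may depend on $M,\alpha,\beta$ and on the functions given in the theorems. Only those written $C_T$ may depend on the time $T$ introduced below.

The function $\log y-\dist(\cdot,M_0)$ is bounded. Moreover, if there is a cusp, then $\lambda\leq1$, so $\beta<1\leq d$, and the volume form there is $y^{-d-1}\dd y\,\dd\theta$. Therefore
\begin{equation}\label{eq:weight}
y\geq c,\qquad y(x')\leq Ce^{\dist(x,x')}y(x),\qquad \int_{SM}y^\beta<\infty.
\end{equation}
In particular, replacing the bound $1$ on the distance in \eqref{eq:holder} by another positive number only changes $C$.

A tensor $f$ belongs to $y^\beta C^\alpha$ when $y^{-\beta}f$ is bounded and uniformly $\alpha$-H\"older, nearby fibers being compared by parallel transport. In that case $F=\pi_m^*f$ satisfies \eqref{eq:holder} and $|F|\leq Cy^\beta$. If $f\in H^1$, then $F\in H^1(SM)$, because $|F|+|\nabla F|\leq C(|f|+|\nabla f|)$.

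Here are the three facts that we quote.

\subsubsection{Transitivity}\label{sssection:transitivity}
On a complete manifold of curvature $\leq-\kappa_0<0$ on which every unit vector is nonwandering, the geodesic flow is topologically mixing (Eberlein \cite{Ebe}). This applies to $M$ by Poincar\'e recurrence. By Baire's theorem, there is thus $z_0\in SM$ whose orbit meets every nonempty open set at arbitrarily large positive times.

\subsubsection{The Laplacian}
Let $\Delta=\Div\nabla$. On a complete manifold, $\Cc$ is dense in $H^1$, and it is dense in $\{w\in L^2\ |\ \Delta w\in L^2\}$ for the graph norm (see \cite[\S2]{Str}). Since the Ricci curvature of $SM$ is bounded, the integrated Bochner formula therefore gives
\begin{equation}\label{eq:bochner}
\|\nabla^2w\|^2\leq\|\Delta w\|^2+C\|\nabla w\|^2\qquad\text{if } w\in H^1(SM),\ \Delta w\in L^2(SM).
\end{equation}

\subsubsection{Commutator formulas}
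Let $\mathcal N\to SM$ be the bundle with fiber $v^\perp$ at $(x,v)$. The gradient of a function $u$ on $SM$ has a component $Xu$ along the flow, and horizontal and vertical components $\nabla^hu,\nabla^vu$, which are sections of $\mathcal N$. The field $X$ acts on such sections by covariant differentiation along geodesics. Let $-\Div^h$ and $-\Div^v$ be the formal adjoints of $\nabla^h$ and $\nabla^v$. Let $R$ be the curvature endomorphism $w\mapsto R_x(w,v)v$ of $\mathcal N$, so that $R\leq-\lambda^2$. Then \cite[Lemma 2.1]{PSU15}
\begin{equation}\label{eq:commutators}
[X,\nabla^v]=-\nabla^h,\qquad[X,\nabla^h]=R\nabla^v,\qquad\Div^h\nabla^v-\Div^v\nabla^h=d\cdot X.
\end{equation}
These are local identities between differential operators, so they hold on distributions.

\subsection{Jacobi fields}

A vector $\xi\in T_z(SM)$ orthogonal to $X$ corresponds to a normal Jacobi field $J$ along the geodesic of $z$, with $J''+RJ=0$ and $|\dd\varphi_t\xi|^2=|J(t)|^2+|J'(t)|^2$. Hyperbolicity enters through the following standard estimates.

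\begin{lemma}
If $J$ is a normal Jacobi field on $[0,L]$ and $L\geq1$, then
\begin{gather}
|J(t)|+|J'(t)|\leq C\big(e^{-\lambda t}|J(0)|+e^{-\lambda(L-t)}|J(L)|\big),\qquad 0\leq t\leq L,\label{eq:decay}\\
\big[\langle J,J'\rangle\big]_0^L=\int_0^L\big(|J'|^2-\langle RJ,J\rangle\big)\dd t\geq c_0\big(|J(0)|^2+|J'(0)|^2\big),\label{eq:index}
\end{gather}
where $c_0>0$ only depends on $M$.
\end{lemma}

\begin{proof}
Where $J\neq0$ we have $|J|''\geq\lambda^2|J|$. Hence $|J(t)|-e^{-\lambda t}|J(0)|-e^{-\lambda(L-t)}|J(L)|$ has no positive interior maximum. As it is nonpositive at both ends, this bounds $|J|$. The bound on $|J'|$ follows from $|J''|\leq C|J|$ and Taylor's formula on a unit interval containing $t$. The integrand in \eqref{eq:index} is at least $|J'|^2+\lambda^2|J|^2$. On $[0,1]$, this is at least $c_0(|J(0)|^2+|J'(0)|^2)$ by Gr\"onwall's lemma.
\end{proof}

We deduce a smooth, finite-time substitute for the Anosov splitting.

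\begin{lemma}\label{lemma:splitting}
For every $T\geq1$, the orthogonal projection of $T(SM)$ onto $X^\perp$ is a sum $P_++P_-$ of smooth endomorphisms such that, uniformly on $SM$,
\[
|P_\pm|\leq C,\qquad|\dd\varphi_{\pm T}\circ P_\pm|\leq Ce^{-\lambda T},\qquad|\nabla P_\pm|\leq C_T.
\]
\end{lemma}

\begin{proof}
The conditions $J(T)=0$ and $J(-T)=0$ define two smooth subbundles of $X^\perp$ of rank $d$. They are complementary since there are no conjugate points. Decompose $\xi\in X^\perp$ accordingly as $\xi_++\xi_-$, and set $P_\pm\xi=\xi_\pm$, $P_\pm X=0$.

Consider the quadratic form $Q(\xi)=\langle J(0),J'(0)\rangle$. By \eqref{eq:index}, applied forwards and backwards in time, $\mp Q(\xi_\pm)\geq c_0|\xi_\pm|^2$. Hence
\[
c_0\big(|\xi_+|^2+|\xi_-|^2\big)\leq Q(\xi_-)-Q(\xi_+)\leq|\xi_-+\xi_+|\,|\xi_--\xi_+|\leq|\xi|\big(|\xi_+|+|\xi_-|\big).
\]
This is the first bound, and the second follows from it and \eqref{eq:decay}. Finally, outside a compact set depending on $T$, the orbit of a vector stays above a cusp during $[-T,T]$. There, $P_\pm$ agree locally with their analogues on $S\HH^{d+1}$, which are invariant under a transitive group of isometries. So $|\nabla P_\pm|$ is constant outside a compact set.
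\end{proof}

\section{Sobolev regularity of coboundaries}\label{section:regularity}

In this section, $u$ is as in Theorem \ref{theorem:regularity}. We set $F=Xu$, $U=e^{iu}$ and
\begin{equation}\label{eq:G}
G_t:=\int_0^tF\circ\varphi_s\,\dd s.
\end{equation}
Since the flow preserves the measure and $|\dd\varphi_s|\leq e^{C|s|}$, we have $G_t\in H^1(SM)$. Moreover
\begin{equation}\label{eq:cocycle}
XU=iFU,\qquad U=e^{-iG_t}\,(U\circ\varphi_t).
\end{equation}

\subsection{Approximation at a given scale}

For $0<h\leq1$, the strictly convex coercive functional in \eqref{eq:E} has a unique minimizer $w_h$, which solves
\begin{equation}\label{eq:euler}
\Delta w_h=h^{-2}(w_h-U).
\end{equation}
The nearest-point projection of $\C$ onto the closed unit disc is $1$-Lipschitz and fixes the values of $U$. Composing with it does not increase the functional, so $|w_h|\leq1$.

The trivial bound is $E(h)\leq Ch^{-1}$. The H\"older assumption is only used to improve this exponent.

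\begin{lemma}\label{lemma:apriori}
We have $E(h)\leq Ch^{\alpha/4-1}$ for $0<h\leq1$.
\end{lemma}

\begin{proof}
Let $\chi$ be $\cos u$ or $\sin u$. For $0<r\leq1$, consider its usual Lipschitz envelope
\[
\chi_r(z):=\inf_{z'\in SM}\big(\chi(z')+r^{-1}\dist(z,z')\big).
\]
This function is $r^{-1}$-Lipschitz and $-1\leq\chi_r\leq\chi$. Only the points with $\dist(z,z')\leq2r$ matter in the infimum, so \eqref{eq:holder} gives $\chi-\chi_r\leq\min(2,Cy^\beta r^\alpha)$. Thus $(\chi-\chi_r)^2\leq Cy^\beta r^\alpha$, and $\|\chi-\chi_r\|^2\leq Cr^\alpha$ by \eqref{eq:weight}. Testing \eqref{eq:E} with $w=(\cos u)_r+i(\sin u)_r$ yields $E(h)^2\leq C(r^{-2}+h^{-2}r^\alpha)$. Take $r=h^{1/2}$.
\end{proof}

\subsection{Comparison of two scales}

\begin{lemma}\label{lemma:recursion}
There is a constant $A$ such that for all $T\geq1$ and $0<h\leq1$,
\[
E(h)\leq A\delta E(\delta h)+C_T,\qquad\text{where }\delta=e^{-\lambda T}.
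\]
\end{lemma}

\begin{proof}
Let $Y=\nabla\overline{w_h}$. By \eqref{eq:euler} and \eqref{eq:bochner}, we have $\|Y\|\leq E(h)$ and $\|\nabla Y\|\leq Ch^{-1}E(h)$. Writing $U=w_h+(U-w_h)$ and using \eqref{eq:euler} again, we get
\begin{equation}\label{eq:duality}
E(h)^2=-\int_{SM}U\Div Y.
\end{equation}
We split $Y=\psi X+P_+Y+P_-Y$, where $\psi=X\overline{w_h}\in H^1$. Since $\Div(\psi X)=X\psi$ and $XU=iFU$, the first term contributes at most $\|F\|E(h)$ to \eqref{eq:duality}.

For the other two terms, we approximate $U$ by
\[
W_\pm:=e^{-iG_{\pm T}}\,(w_{\delta h}\circ\varphi_{\pm T}).
\]
These are products of bounded $H^1$ functions, so they belong to $H^1$. By \eqref{eq:cocycle} and the invariance of the measure,
\[
\|U-W_\pm\|=\|U-w_{\delta h}\|\leq\min\big(\delta hE(\delta h),\,C\big).
\]
By Lemma \ref{lemma:splitting} and the bound $|w_{\delta h}|\leq1$,
\begin{gather*}
\|\Div(P_\pm Y)\|\leq C\|\nabla Y\|+C_T\|Y\|\leq(Ch^{-1}+C_T)E(h),\\
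|\dd W_\pm(P_\pm Y)|\leq C\big(\delta\,|\nabla w_{\delta h}|\circ\varphi_{\pm T}+|\nabla G_{\pm T}|\big)|Y|.
\end{gather*}
Integrating by parts against $W_\pm$, we obtain
\begin{align*}
\Big|\int_{SM}U\Div(P_\pm Y)\Big|&\leq\|U-W_\pm\|\,\|\Div(P_\pm Y)\|+\int_{SM}|\dd W_\pm(P_\pm Y)|\\
&\leq\big(C\delta E(\delta h)+C_T\big)E(h).
\end{align*}
All the integrations by parts are justified by the density of $\Cc$ in $H^1$. It remains to add the three contributions to \eqref{eq:duality} and to divide by $E(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:regularity}]
Fix $T$ so large that $A\delta^{\alpha/4}\leq1/2$. Then also $A\delta\leq1/2$. We apply Lemma \ref{lemma:recursion} $n$ times and then Lemma \ref{lemma:apriori}:
\[
E(h)\leq(A\delta)^nE(\delta^nh)+2C_T\leq C2^{-n}h^{\alpha/4-1}+2C_T.
\]
Letting $n\to\infty$ gives $E(h)\leq2C_T$ for all $h\leq1$. So $w_h$ is bounded in $H^1$ and tends to $U$ in $L^2$ as $h\to0$, whence $U\in H^1$. As $u$ is continuous, it is locally of the form $-i\log U$ for a smooth branch of the logarithm. Thus $u\in H^1_{\mathrm{loc}}$ and $|\nabla u|=|\nabla U|\in L^2$.
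\end{proof}

\section{X-ray transform of solenoidal tensors}\label{section:xray}

\subsection{The Liv\v{s}ic theorem}

The next statement is the H\"older part of the Liv\v{s}ic theorem of \cite[\S5.2]{GBL1}. From there we borrow the way in which the growth of the weight is balanced against hyperbolicity. Anosov's closing lemma \cite{Ano} is needed uniformly in the cusps, and we obtain it by a minimization in the manner of Ekeland \cite{Eke}.

\begin{theorem}\label{theorem:livsic}
Let $M,\alpha,\beta$ be as in Theorem \ref{theorem:main}. Let $F:SM\to\R$ satisfy \eqref{eq:holder} and $|F|\leq Cy^\beta$, and assume that its integral over every periodic orbit vanishes. Then $F=Xu$ for a function $u$ which satisfies \eqref{eq:holder} and is differentiable along the flow.
\end{theorem}

We lift $F$ and $y$ to the universal cover $\widetilde M$, and write $\Phi(p,q)$ for the integral of $F$ along the oriented geodesic segment $[p,q]$. We define $G_t$ by \eqref{eq:G}.

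\begin{lemma}\label{lemma:segments}
Let $p,q,q'\in\widetilde M$, with $L=\dist(p,q)\geq2$ and $\eps=\dist(q,q')\leq1$. The initial unit vectors of $[p,q]$ and $[p,q']$ are $C\eps$-close, so are the final ones, and
\[
|\Phi(p,q)-\Phi(p,q')|+|\Phi(q,p)-\Phi(q',p)|\leq Cy(q)^\beta\eps^\alpha.
\]
\end{lemma}

\begin{proof}
Let $(q_s)_{0\leq s\leq\eps}$ be the unit speed geodesic from $q$ to $q'$, and let $v_s\in S_p\widetilde M$ point to $q_s$. The Jacobi field associated with $\partial_sv_s$ is normal, vanishes at $p$, and has norm at most $1$ at $q_s$. Integrating \eqref{eq:decay} in $s$, we get
\[
\dist(\varphi_tv_0,\varphi_tv_\eps)\leq C\eps e^{-\lambda(L-t)},\qquad0\leq t\leq L-\eps.
\]
The remaining pieces of the two segments have length at most $2\eps$. This proves the claim on the unit vectors. Since $y(\varphi_tv_0)\leq Ce^{L-t}y(q)$ by \eqref{eq:weight}, we also have
\[
|\Phi(p,q)-\Phi(p,q')|\leq Cy(q)^\beta\Big(\eps+\eps^\alpha\int_0^Le^{(\beta-\lambda\alpha)(L-t)}\dd t\Big)\leq Cy(q)^\beta\eps^\alpha,
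\]
because $\beta<\lambda\alpha$. For the reversed segments, apply this to $F(x,-v)$.
\end{proof}

\begin{lemma}\label{lemma:closing}
There is $\eps_0>0$ such that, if $z\in SM$, $L\geq3$ and $\dist(z,\varphi_Lz)\leq\eps\leq\eps_0$, then $|G_L(z)|\leq Cy(z)^\beta\eps^\alpha$.
\end{lemma}

\begin{proof}
Lift $z$ to $S\widetilde M$ and choose a deck transformation $\gamma$ with $\dist(\gamma z,\varphi_Lz)\leq\eps$. Let $p$ and $q$ be the base points of $z$ and $\varphi_Lz$. Then $\dist(q,\gamma p)\leq\eps$, so $\gamma\neq1$ and the function $\ell(x)=\dist(x,\gamma x)$ is smooth on $\widetilde M$. Its gradient at $x$ is $v'-v$, where $v$ is the initial unit vector of $[x,\gamma x]$ and $v'$ is the final unit vector of $[\gamma^{-1}x,x]$.

At $x=p$, both vectors are $C\eps$-close to $z$, by Lemma \ref{lemma:segments} with $q'=\gamma p$. Since $\exp_p$ does not decrease distances and $\varphi_1$ is Lipschitz,
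\[
|\nabla\ell(p)|\leq\dist(\exp_pv,\exp_pv')\leq C\eps.
\]
Now let $x$ minimize the proper function $|\nabla\ell|+\frac{c_0}{2}\dist(\cdot,p)$. Comparing with the value at $p$, we find $|\nabla\ell(x)|+\dist(x,p)\leq C\eps$. For $\eps_0$ small, this gives $|\nabla\ell(x)|\leq1$ and $\ell(x)\geq1$.

Suppose that $\nabla\ell(x)\neq0$, and let $e=\nabla\ell(x)/|\nabla\ell(x)|$. At $x$ we have $|\langle e,v\rangle|=|v'-v|/2\leq1/2$. By the second variation formula, $\nabla^2\ell(e,e)$ is the integral in \eqref{eq:index} for a normal Jacobi field along $[x,\gamma x]$ with $J(0)=e-\langle e,v\rangle v$. Hence the derivative of $|\nabla\ell|$ in the direction $-e$ is
\[
-\nabla^2\ell(e,e)\leq-\tfrac34c_0<-\tfrac12c_0,
\]
which contradicts the choice of $x$.

Thus $v=v'$ at $x$. The segment $[x,\gamma x]$ projects to a closed geodesic, so $\Phi(x,\gamma x)=0$. Its endpoints are $C\eps$-close to $p$ and $q$, and two applications of Lemma \ref{lemma:segments} give the bound on $G_L(z)=\Phi(p,q)$.
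\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:livsic}]
Take $z_0$ as in \S\ref{sssection:transitivity} and set $u(\varphi_tz_0)=G_t(z_0)$ for $t\geq0$. Let $z=\varphi_tz_0$ and $z'=\varphi_{t'}z_0$ satisfy $\dist(z,z')<\eps\leq\eps_0$. Choose $s\geq\max(t,t')+3$ such that $\varphi_sz_0$ is $\eps$-close to both points. By Lemma \ref{lemma:closing},
\[
|u(z)-u(z')|=|G_{s-t'}(z')-G_{s-t}(z)|\leq Cy(z)^\beta\eps^\alpha.
\]
Letting $\eps$ decrease to $\dist(z,z')$, we see that $u$ extends to a function on $SM$ satisfying \eqref{eq:holder}. The identity $u\circ\varphi_t-u=G_t$, $t\geq0$, extends by continuity, and it gives $Xu=F$.
\end{proof}

\subsection{The Pestov identity}

We split the computation of \cite{PS,CS} into two identities in which $u$ appears only through its first derivatives. From now on, functions and tensors are real-valued.

\begin{lemma}\label{lemma:pestov}
Let $u\in H^1_{\mathrm{loc}}(SM)$, with $\nabla u\in L^2$ and $F=Xu\in H^1$. Then
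\[
\|\nabla^hu\|^2-(R\nabla^vu,\nabla^vu)=(\nabla^vF,\nabla^hu)+(\nabla^hF,\nabla^vu).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:commutators}, the $L^2$ sections $a=\nabla^vu$ and $b=\nabla^hu$ satisfy
\[
Xa=\nabla^vF-b\in L^2,\qquad Xb=\nabla^hF+Ra\in L^2.
\]
Parallel transport along the flow defines a strongly continuous group $e^{tX}$ of isometries of $L^2(SM,\mathcal N)$, which preserves $\Cc$. Testing against $\Cc$ gives $e^{tX}a-a=\int_0^te^{sX}Xa\,\dd s$, and likewise for $b$. We may therefore differentiate the identity $(e^{tX}a,e^{tX}b)=(a,b)$ at $t=0$. This gives $(Xa,b)+(a,Xb)=0$, which is the claim.
\end{proof}

\begin{lemma}\label{lemma:solenoidal}
Let $f\in H^1(M,S^mT^*M)$ with $D^*f=0$, and let $F=\pi_m^*f$. For every $u\in H^1_{\mathrm{loc}}(SM)$ with $\nabla u\in L^2$,
\begin{equation}\label{eq:solenoidal}
(\nabla^vF,\nabla^hu)+(\nabla^hF,\nabla^vu)=-(2m+d)\,(F,Xu).
\end{equation}
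\end{lemma}

\begin{proof}
Both sides are linear in $\nabla u$ and continuous for its $L^2$ norm. The truncations $u_n=\max(-n,\min(u,n))$ belong to $H^1$ because the volume is finite, and $\nabla u_n\to\nabla u$ in $L^2$ by dominated convergence. As $\Cc$ is dense in $H^1$, we may assume that $u\in\Cc(SM)$.

Pairing the last formula of \eqref{eq:commutators}, applied to $u$, with $F$ gives
\[
(\nabla^hF,\nabla^vu)=(\nabla^vF,\nabla^hu)-d\,(F,Xu).
\]
It thus suffices to show that $(\nabla^vF,\nabla^hu)+m(F,Xu)=0$. This is clear if $m=0$. If $m\geq1$, let $S$ be the vector field on $SM$ whose value at $(x,v)$ is the horizontal lift of
\[
f_x(v,\dots,v,\cdot)^\sharp=m^{-1}\nabla^vF+Fv.
\]
The quantity to be computed is $m\int_{SM}\dd u(S)$, so we only have to check that $\Div S=0$.

Let $(e_i)$ be a local orthonormal frame of $M$ with $\nabla e_i=0$ at $x$, and let $e_i^h$ be the horizontal lifts. Then $S=\sum_if(v,\dots,v,e_i)\,e_i^h$. The flow of $e_i^h$ acts isometrically on the fibers, so $\Div e_i^h=\Div e_i$, which vanishes at $x$. Hence, for any smooth tensor $f$,
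\[
\Div S(x,v)=\sum_i(\nabla_{e_i}f)(v,\dots,v,e_i)=\pi_{m-1}^*D^*f(x,v).
\]
This identity between differential operators extends to $f\in H^1$, and $D^*f=0$.
\end{proof}

\subsection{Proof of the solenoidal injectivity}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Taking real and imaginary parts, we may assume that $f$ is real. Let $F=\pi_m^*f$. Theorem \ref{theorem:livsic} gives a solution of $Xu=F$ satisfying \eqref{eq:holder}, and $\nabla u\in L^2$ by Theorem \ref{theorem:regularity}. Lemmas \ref{lemma:pestov} and \ref{lemma:solenoidal} then yield
\[
\|\nabla^hu\|^2-(R\nabla^vu,\nabla^vu)+(2m+d)\|F\|^2=0.
\]
Since $R\leq0$, this forces $F=0$, and $f=0$ by polarization.
\end{proof}

\end{document}
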